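# Langevin universality of stochastic molecular dynamics and hybrid Monte Carlo in lattice Yang–Mills theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the Langevin dynamics of lattice Yang–Mills theory with stochastic molecular dynamics and with hybrid Monte Carlo of random trajectory length. Lüscher and Schaefer predicted that a friction fixed in lattice units leads to Langevin dynamics in the continuum limit. We prove this in dimensions two and three, with an explicit error, for every compact connected gauge group and all bounded observables. In dimension two the friction may even vanish with the lattice spacing $a$, provided it stays much larger than $a\sqrt{\log(1/a)}$. In dimension four we obtain the comparison when the friction diverges arbitrarily slowly, and at fixed friction when the volume is subexponential in the inverse coupling. The proof combines a shift of the field by its momentum with an integrated lower bound on the Hessian of the Wilson action.

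## 1. Introduction

### 1.1. Physical model and motivation

Let $G\subset U(n)$ be a closed connected subgroup with Lie algebra $\mathfrak g$. Matrices carry the inner product $\langle X,Y\rangle=\operatorname{Re}\operatorname{tr}(X^*Y)$ and the associated norm $|\cdot|$. We work on the torus $(\mathbb Z/N\mathbb Z)^d$, with $d\ge2$ and $N\ge8$ even. A gauge field assigns a matrix $U_e\in G$ to each edge $e=(x,i)$, which runs from $x$ to $x+\hat\imath$. For a plaquette $p=(x,i,j)$ with $i<j$, set
$$U_p=U_{x,i}\,U_{x+\hat\imath,j}\,U_{x+\hat\jmath,i}^{-1}\,U_{x,j}^{-1}.$$
The Wilson action and the Yang–Mills measure at inverse coupling $\beta\ge1$ are
$$S(U)=\frac12\sum_p|U_p-I|^2=\sum_p\operatorname{Re}\operatorname{tr}(I-U_p),\qquad d\mu=Z^{-1}e^{-\beta S}\,dU,$$
where $dU$ is the product of normalized Haar measures. The gradient $\nabla_eu\in\mathfrak g$ is defined by the variations $U_e\mapsto e^{r\xi}U_e$, and $\Delta$ is the corresponding Laplacian. The *Langevin dynamics* is the $\mu$-reversible diffusion with generator
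$$L=\beta^{-1}\Delta-\nabla S\cdot\nabla .\tag{1.1}$$

Simulations usually add a momentum $v_e\in\mathfrak g$ to each edge. *Stochastic molecular dynamics* (SMD) with friction $\gamma>0$, introduced by Horowitz [16], is the system
$$\begin{cases}dU_e=\gamma\beta^{-1/2}\,v_eU_e\,dt,\\[2pt] dv_e=-\gamma\beta^{1/2}\,\nabla_eS\,dt-\gamma^2v_e\,dt+\sqrt2\,\gamma\,dB_e,\end{cases}\tag{1.2}$$
where the $B_e$ are independent standard Brownian motions in $\mathfrak g$. The molecular dynamics time is $\gamma t$. We normalize it so that lattice waves have speed one, and $\gamma$ is then the friction in lattice units.

In *hybrid Monte Carlo* (HMC) [13], taken here in its randomized form [6], the last two terms of (1.2) are dropped. Instead, $v$ is redrawn from the standard Gaussian law at rate $\gamma^2$. The Hamiltonian trajectories are integrated exactly, and their mean length is $1/\gamma$ in molecular dynamics time. Both processes preserve the product $\hat\mu$ of $\mu$ with the standard Gaussian law.

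For $d=2,3$, the continuum limit with lattice spacing $a\to0$ corresponds to $\beta=a^{d-4}$ and to times $t=\tau/a^2$. The system (1.2) is then a discretization of the damped hyperbolic Yang–Mills equation
$$\varepsilon^2\partial_\tau^2\mathcal A+\partial_\tau\mathcal A=-d_{\mathcal A}^*F_{\mathcal A}+\sqrt2\,\xi,\qquad\varepsilon=a/\gamma,\tag{1.3}$$
driven by space-time white noise $\xi$.

Lüscher and Schaefer [18] showed, in $\phi^4_4$ perturbation theory, that such hyperbolic equations are not renormalizable at fixed $\varepsilon$. They asserted that the Langevin limit is reached when the friction is instead fixed in lattice units; see [18, §5.4] and, for gauge fields, [19, §4.2]. They also conjectured, with numerical support, that HMC belongs to the universality class of the Langevin equation [19]. We study these questions without perturbation theory.

### 1.2. Formal derivation

The stiff terms of (1.2) can be removed by passing to the shifted field
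$$Y_e=\exp\big(\gamma^{-1}\beta^{-1/2}v_e\big)\,U_e .$$
If $G$ is abelian, then
$$d\log Y=-\nabla S(U)\,dt+\sqrt{2/\beta}\,dB.$$
This is the Langevin equation, except that the force is evaluated at $U$ rather than at $Y$.

For general $G$ we keep the shift to first order. Put $D=\beta^{-1/2}\nabla$, and let $\Pi$ denote the Gaussian average over $v$. Both generators have the form
$$\mathcal K=\gamma A+\gamma^2\Theta,\qquad A=v\cdot D-\beta\,DS\cdot\nabla_v,$$
with $\Theta=\Delta_v-v\cdot\nabla_v$ for SMD and $\Theta=\Pi-I$ for HMC. For a function $u$ of $U$, we have $u(Y)\approx u+\gamma^{-1}Au$. A direct computation gives
$$\mathcal K\big(u+\gamma^{-1}Au\big)=A^2u=Lu+Q_u,\qquad Q_u=D^2u(v,v)-\operatorname{tr}D^2u .\tag{1.4}$$
Here $D^2u(h,h)=\beta^{-1}\frac{d^2}{dr^2}u(e^{rh}U)|_{r=0}$.

The remainder $Q_u$ has zero mean in $v$, so it should average out. In the continuum limit at fixed friction, however, $\gamma$ is not large and the number of variables diverges. Any smallness must come from the Hilbert–Schmidt norm of $D^2u$.

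For a fixed finite-dimensional system, the limit $\gamma\to\infty$ is the classical Smoluchowski–Kramers approximation [21]. Correctors such as (1.4) give rates in that setting [17]. Cerrai and Freidlin [8] extended the approximation to stochastic wave equations, and Zine [24] treated renormalized scalar equations in two dimensions. For the Vlasov–Poisson–Fokker–Planck system, Blaustein [4] removes the stiff transport term by comparing the limit with a velocity-shifted spatial density. We use a linearized version of this device in Section 4, together with a modified norm of Dolbeault–Mouhot–Schmeiser type [11].

Cao, Lu and Wang [7] and, on manifolds, Eberle and Lörler [14] use Bochner's formula and a pointwise lower bound on the Hessian to estimate relaxation times of kinetic samplers. Pointwise Hessian bounds for the Wilson action appear in Shen, Zhu and Zhu [23]. Piazza and Shen [22] bound the Hessian of a coarse-grained two-dimensional action to prove a logarithmic Sobolev inequality. In our problem the pointwise bound only reaches the regime $\gamma\to\infty$.

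The continuum Langevin dynamics in dimension two was constructed by Chandra, Chevyrev, Hairer and Shen [9]. Chevyrev and Shen [10] proved that the lattice Langevin dynamics converges to it. We know of no earlier result for the non-abelian dynamics (1.2) or for HMC in the continuum limit at bounded friction.

We prove the fixed-friction prediction in dimensions two and three, for both SMD and HMC. In dimension two our condition on (1.3) is just $\varepsilon^2\log(1/a)\to0$. Our result in dimension four is partial. We do not treat the scaling $\gamma\asymp a$ used in the HMC simulations of [19].

Section 2 states the results. Section 3 proves the Hessian estimate, and Section 4 deduces the comparison of the dynamics. Two tail bounds for $\mu$ are proved in Appendix A.

## 2. Functional setting and main result

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ also for the inner product and norm of $L^2(\hat\mu)$. Functions of $U$ are regarded as functions of $(U,v)$, and tensors are measured in the Hilbert–Schmidt norm. Let $T_t=e^{t\mathcal K}$ be the semigroup of either SMD or HMC, and let $P_t=e^{tL}$. Set
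$$\ell=\log(\beta N),\qquad \kappa_2=\frac{\ell}{\beta}+\frac1{N^2},\qquad \kappa_d=\Big(\frac\ell\beta\Big)^{1/2}\quad(d\ge3).$$

**Theorem 2.1.** *For every $m\ge1$ there is a constant $C$, depending only on $G$, $d$ and $m$, such that the following holds. For all $\beta\ge1$, all even $N\ge8$, all $\gamma,t>0$ and every bounded measurable function $f$ of $U$,*
$$\|T_tf-P_tf\|\le\frac C\gamma\Big(\frac1t+\kappa_d\Big)^{1/2}\|f\|+\frac{C\,t}{(\beta N)^m}\|f\|_\infty .\tag{2.1}$$
*Moreover,*
$$\|T_tf-P_tf\|\le\frac C\gamma\Big(\frac1t+1\Big)^{1/2}\|f\| .\tag{2.2}$$

No regularity of $f$ is required, so the theorem applies to Wilson loops of any size as well as to smoothed observables.

**Corollary 2.2.** *Let $d\in\{2,3\}$, $0<a\le1/8$, $\beta=a^{d-4}$ and $a^{-1}\le N\le a^{-b}$ for a fixed $b\ge1$. Let $U^\gamma$ be the field of stationary SMD or HMC, and let $U^L$ be the stationary Langevin dynamics. Fix $\tau_0<\dots<\tau_k$. Then, for all measurable $f_0,\dots,f_k$ bounded by $1$,*
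$$\Big|\mathbb E\prod_{i=0}^kf_i\big(U^\gamma(\tau_i/a^2)\big)-\mathbb E\prod_{i=0}^kf_i\big(U^L(\tau_i/a^2)\big)\Big|\le C(\eta+a^2),$$
*where $C$ depends only on $G$, $b$ and the times $\tau_i$, and*
$$\eta=\frac{a\sqrt{\log(1/a)}}{\gamma}\quad(d=2),\qquad\eta=\frac{(a\log(1/a))^{1/4}}{\gamma}\quad(d=3).$$

In particular, for any fixed $\gamma>0$, the correlation functions of SMD, HMC and the Langevin dynamics have the same continuum limits along any sequence $a\to0$. The proof does not require these limits to exist. Every convergence result for stationary Langevin correlation functions therefore transfers to the two other processes.

In dimension four, (2.2) gives an error $O(1/\gamma)$ for all $t\ge1$, uniformly in coupling and volume. At fixed $\gamma$, the error in (2.1) tends to zero if $\beta\to\infty$, $\log N=o(\beta)$, and $t\to\infty$ at most polynomially in $\beta N$.

The main difficulty is to bound $D^2u$. The curves $r\mapsto e^{rh}U$ are geodesics of a bi-invariant metric, whose Ricci curvature is nonnegative. Bochner's formula [2] thus gives
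$$\|D^2u\|^2\le\|Lu\|^2-\int\nabla^2S(Du,Du)\,d\mu .\tag{2.3}$$
The negative part of $\nabla^2S$ is of order one in the worst case. On typical fields it is bounded by the size of the curvature, which is roughly $\beta^{-1/2}$.

In dimension two we need the smaller order $\beta^{-1}\log N$. To reach it, we write the curvature as a sum of gradients of $S$ along lattice paths. We then average over the paths and integrate by parts in the field variables.

## 3. *A priori* estimates

From now on, $C$ and $c$ denote positive constants depending only on $G$, $d$ and $m$. For a family $h=(h_e)$ of elements of $\mathfrak g$, write $|h|_p^2=\sum_{e\in p}|h_e|^2$.

The curvature $F_p$ is the orthogonal projection of $U_p$ onto $\mathfrak g$. Since $I\perp\mathfrak g$, we have $|F_p|\le|U_p-I|$. For $\xi\in\mathfrak g$,
$$\frac d{dr}\Big|_{r=0}\operatorname{Re}\operatorname{tr}(I-e^{r\xi}U_p)=\frac d{dr}\Big|_{r=0}\operatorname{Re}\operatorname{tr}(I-U_pe^{r\xi})=\langle\xi,F_p\rangle .\tag{3.1}$$

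**Lemma 3.1.** *For each plaquette there is a $\mathfrak g$-valued quadratic form $q_p(h)$ in the four variables $(h_e)_{e\in p}$, whose coefficients are fixed smooth functions of $(U_e)_{e\in p}$, such that*
$$\nabla^2S(h,h)\ge\sum_p\langle F_p,q_p(h)\rangle-4\sum_p|U_p-I|^2\,|h|_p^2 .\tag{3.2}$$
*In particular,*
$$\nabla^2S(h,h)\ge-C\max_p|U_p-I|\;|h|^2 .\tag{3.3}$$

*Proof.* Write $U_p=U_1U_2U_3^{-1}U_4^{-1}$. Replacing each $U_i$ by $e^{rh_i}U_i$ turns $U_p$ into $e^{rk_1}e^{rk_2}e^{rk_3}e^{rk_4}U_p$, where
$$k_1=h_1,\quad k_2=\operatorname{Ad}(U_1)h_2,\quad k_3=-\operatorname{Ad}(U_1U_2U_3^{-1})h_3,\quad k_4=-\operatorname{Ad}(U_p)h_4 .$$
Set $k=\sum_ik_i$ and $q_p(h)=\sum_{i<j}[k_i,k_j]$. The second derivative of the product at $r=0$ is $(k^2+q_p)U_p$. The plaquette therefore contributes
$$\operatorname{Re}\operatorname{tr}(k^*kU_p)+\langle F_p,q_p\rangle$$
to $\nabla^2S(h,h)$. The first term is at least $(1-|U_p-I|)|k|^2\ge-|U_p-I|^2|k|^2$, and $|k|^2\le4|h|_p^2$. This proves (3.2).

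Inequality (3.3) follows because $|U_p-I|$ is bounded and each edge lies in $2(d-1)$ plaquettes. ∎

In dimension two, we label each plaquette by its lower left corner $x$ and introduce an averaged curvature. Let $R=\lfloor N/8\rfloor$. Choose independently $\sigma$ uniform in $[0,1)$ and $M$ uniform in $\{R+1,\dots,2R\}$. The points
$$x_k=x+\big(\lfloor k\sigma\rfloor,\ k-\lfloor k\sigma\rfloor\big),\qquad0\le k\le M,$$
form a staircase whose steps go right or up. For $k\ge1$, the point $x_k$ is uniformly distributed over $k$ sites. Let $W_k$ be the ordered product of the edge variables along the first $k$ steps. We define
$$\bar F_x=\mathbf E\big[\operatorname{Ad}(W_M)F_{x_M}\big],$$
where $\mathbf E$ averages over $(\sigma,M)$ only.

**Proposition 3.2.** *For every $r>0$ and every plaquette $p$,*
$$\mu\big(|U_p-I|\ge r\big)\le(C\beta)^Ce^{-c\beta r^2}.\tag{3.4}$$
*If $d=2$, then also, for every $x$,*
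$$\mu\big(|\bar F_x|\ge r\big)\le(C\beta)^Ce^{-c\beta N^2r^2}.\tag{3.5}$$

The proof uses standard tools and is given in Appendix A.

The next lemma is the key step in dimension two. It replaces $F_x$ by the much smaller $\bar F_x$ at a logarithmic cost. That cost is the energy of the flow obtained by averaging paths, as in the method of random paths for electrical networks [20].

**Lemma 3.3.** *If $d=2$, every smooth function $u$ of $U$ satisfies*
$$\Big|\sum_x\int\big\langle F_x-\bar F_x,\,q_x(Du)\big\rangle\,d\mu\Big|\le\frac14\|D^2u\|^2+\frac{C\log N}\beta\|Du\|^2 .$$

*Proof.* Each edge lies in two plaquettes, and (3.1) gives
$$\nabla_{(y+\hat1,2)}S=\operatorname{Ad}(U_{y,1}^{-1})F_y-F_{y+\hat1},\qquad\nabla_{(y+\hat2,1)}S=F_{y+\hat2}-\operatorname{Ad}(U_{y,2}^{-1})F_y .$$
Along a staircase, let $e_k$ be the edge that starts at $x_k$ and is perpendicular to the step from $x_{k-1}$ to $x_k$. The two identities telescope to
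$$F_x-\operatorname{Ad}(W_M)F_{x_M}=\sum_{k=1}^M\pm\operatorname{Ad}(W_k)\nabla_{e_k}S,\tag{3.6}$$
with signs that depend only on the staircase.

The edges entering $W_k$ start at $x_0,\dots,x_{k-1}$, so $W_k$ does not depend on $U_{e_k}$. Let $(\zeta_\alpha)$ be an orthonormal basis of $\mathfrak g$, and let $\partial_{e,\alpha}$ be the associated derivatives. Put $h=Du$ and $q_x=q_x(h)$. Integration by parts against Haar measure yields
$$\int\langle q_x,\operatorname{Ad}(W_k)\nabla_{e_k}S\rangle\,d\mu=\frac1\beta\sum_\alpha\int\langle\partial_{e_k,\alpha}q_x,\operatorname{Ad}(W_k)\zeta_\alpha\rangle\,d\mu .$$
Since $\operatorname{Ad}(W_k)$ is an isometry, the right-hand side is at most $C\beta^{-1}\int|\nabla_{e_k}q_x|\,d\mu$ in absolute value.

Let $\vartheta_x(e)$ be the probability that $e\in\{e_1,\dots,e_M\}$. Averaging (3.6) over staircases, we obtain
$$\Big|\int\langle F_x-\bar F_x,q_x\rangle\,d\mu\Big|\le\frac C\beta\int\sum_e\vartheta_x(e)\,|\nabla_eq_x|\,d\mu .\tag{3.7}$$
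For each $k\le2R$, at most $2k$ edges can occur as $e_k$, each with probability at most $1/k$. Different values of $k$ give different edges. Hence
$$\vartheta_x(e)\le1,\qquad\sum_e\vartheta_x(e)^2\le\sum_{k\le2R}\frac2k\le C\log N .$$

The form of $q_x$ given in Lemma 3.1 implies
$$|\nabla_eq_x|\le C\,|h|_x\,|\nabla_eh|_x+C\,\mathbf 1_{\{e\text{ is an edge of the plaquette }x\}}\,|h|_x^2 .$$
We apply the Cauchy–Schwarz inequality first in $e$ and then in $x$:
$$\sum_x\sum_e\vartheta_x(e)|\nabla_eq_x|\le C\sqrt{\log N}\;|h|\,|\nabla h|+C|h|^2,$$
where $|\nabla h|^2=\sum_{e,e'}|\nabla_eh_{e'}|^2$.

The symmetric part of the matrix $(\partial_{e,\alpha}\partial_{e',\alpha'}u)$ is $\beta D^2u$. Its antisymmetric part vanishes unless $e=e'$, in which case it is a bounded linear function of $\nabla_eu$. Therefore
$$|\nabla h|\le\sqrt\beta\,|D^2u|+C|h|.$$
The sum of (3.7) over $x$ is thus at most
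$$C\Big(\frac{\log N}\beta\Big)^{1/2}\|D^2u\|\,\|Du\|+\frac{C\sqrt{\log N}}\beta\|Du\|^2 .$$
Young's inequality completes the proof. ∎

We can now prove the main estimate of this section.

**Proposition 3.4.** *Every smooth function $u$ of $U$ satisfies*
$$\|D^2u\|^2\le3\|Lu\|^2+\kappa\|Du\|^2+\theta\|u\|_\infty^2\tag{3.8}$$
*with each of the following choices:*

1. $\kappa=C$ *and* $\theta=0$;
2. $\kappa=C\kappa_d$ *and* $\theta=C(\beta N)^{-2m}$.

*Proof.* The first choice follows from (2.3) and (3.3).

For the second, Proposition 3.2 and a union bound provide an event $B$ with $\mu(B)\le(\beta N)^{-2m}$, outside of which
$$\max_p|U_p-I|^2\le\frac{C\ell}\beta .$$
When $d=2$, we may also require that outside $B$
$$\max_x|\bar F_x|\le\frac CN\Big(\frac\ell\beta\Big)^{1/2}\le C\kappa_2 .$$
On $B$, all these quantities are bounded by a constant.

If $d\ge3$ we use (3.3). If $d=2$ we use (3.2) and Lemma 3.3. In both cases,
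$$-\int\nabla^2S(Du,Du)\,d\mu\le\frac14\|D^2u\|^2+C\kappa_d\|Du\|^2+C\int_B|Du|^2\,d\mu .\tag{3.9}$$

To handle the last term, we use a Gagliardo–Nirenberg argument. Integration by parts gives
$$\int|Du|^4\,d\mu=-\int u\,\big(|Du|^2Lu+2D^2u(Du,Du)\big)\,d\mu,$$
and therefore
$$\|Du\|_{L^4}^2\le\|u\|_\infty\big(\|Lu\|+2\|D^2u\|\big).$$
By the Cauchy–Schwarz and Young inequalities, the last term of (3.9) is at most
$$C\mu(B)^{1/2}\|Du\|_{L^4}^2\le\frac14\|Lu\|^2+\frac14\|D^2u\|^2+C'\mu(B)\|u\|_\infty^2 .$$
We insert these bounds in (2.3) and absorb $\frac12\|D^2u\|^2$ in the left-hand side. This gives (3.8). ∎

## 4. Proof of Theorem 2.1

Fix $t>0$ and a pair $(\kappa,\theta)$ for which (3.8) holds. Both assertions of the theorem follow from Proposition 3.4 once we show that
$$\|T_tf-P_tf\|^2\le C\mathcal E,\qquad\mathcal E:=\frac1{\gamma^2}\Big(\frac1t+\kappa\Big)\|f\|^2+\theta t^2\|f\|_\infty^2 .\tag{4.1}$$

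Both semigroups are contractions, so we may assume $\gamma^2t\ge1$. Replacing $f$ by $P_\delta f$ and letting $\delta\to0$, we may also assume that $f$ is smooth. Then $T_sf$ is smooth, and its derivatives grow at most polynomially in $v$. This justifies the computations below.

Write $g^\perp=g-\Pi g$. The operator $A$ is antisymmetric, while $\Theta$ is symmetric and satisfies $\langle g,\Theta g\rangle\le-\|g^\perp\|^2$. For a smooth function $\psi$ of $U$,
$$\begin{gathered}\Theta A\psi=-A\psi,\qquad A^2\psi=L\psi+Q_\psi,\qquad\Pi A\psi=\Pi Q_\psi=0,\\ \|A\psi\|=\|D\psi\|,\qquad\|Q_\psi\|^2=2\|D^2\psi\|^2 .\end{gathered}\tag{4.2}$$

Put $\varphi(s)=T_sf$ and $u(s)=P_sf$. The energy identities give
$$\|\varphi(s)\|\le\|f\|,\qquad\int_0^\infty\|\varphi^\perp\|^2\,ds\le\frac{\|f\|^2}{2\gamma^2},\qquad\int_0^\infty\|Du\|^2\,ds\le\frac{\|f\|^2}2 .\tag{4.3}$$
We first bound $\varphi-u$ on average over $[0,t]$, and then at time $t$.

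**Step 1: the shifted marginal.** Define
$$\rho=\Pi\varphi,\qquad J=\gamma^{-1}\Pi A\varphi,\qquad w=\rho-u .$$
The function $\rho+J$ is the first-order version of the shifted marginal. By (4.2),
$$\partial_s\rho=\gamma^2J,\qquad\langle\partial_sJ,\psi\rangle=-\gamma^2\langle J,\psi\rangle+\langle\rho,L\psi\rangle+\langle\varphi^\perp,Q_\psi\rangle .$$
The stiff terms cancel when the two equations are added. Subtracting the equation for $u$, we get
$$\langle\partial_s(w+J),\psi\rangle=\langle w,L\psi\rangle+\langle\varphi^\perp,Q_\psi\rangle,\qquad\partial_sw=\gamma^2J-Lu .\tag{4.4}$$

For functions of $U$, let $\langle g,h\rangle_*=\langle g,(t^{-1}-L)^{-1}h\rangle$, with norm $\|\cdot\|_*$. Since $\langle J,\psi\rangle=-\gamma^{-1}\langle\varphi^\perp,A\psi\rangle$, duality gives
$$\|J\|_*\le\gamma^{-1}\|\varphi^\perp\|,\qquad\|Lu\|_*\le\|Du\| .\tag{4.5}$$
Consider the functional
$$\mathcal H=\|w+J\|_*^2-\|J\|_*^2=\|w\|_*^2+2\langle w,J\rangle_* .$$
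It vanishes at $s=0$. By (4.3) and (4.5),
$$\mathcal H\ge-\gamma^{-2}\|f\|^2,\qquad\|w\|_*^2\le2\mathcal H+4\gamma^{-2}\|f\|^2 .\tag{4.6}$$

We have $\frac12\mathcal H'=\langle\partial_s(w+J),w\rangle_*+\langle\partial_sw,J\rangle_*$. Applying (4.4) with $\psi=(t^{-1}-L)^{-1}w$ yields
$$\frac12\mathcal H'+\|w\|^2=\frac1t\|w\|_*^2+\langle\varphi^\perp,Q_\psi\rangle+\gamma^2\|J\|_*^2-\langle Lu,J\rangle_* .\tag{4.7}$$
The spectral theorem and the maximum principle give
$$\|L\psi\|\le\|w\|,\qquad\|D\psi\|^2\le t\|w\|^2,\qquad\|\psi\|_\infty\le2t\|f\|_\infty .$$
By (3.8) and (4.2),
$$\|Q_\psi\|^2\le2(3+\kappa t)\|w\|^2+8\theta t^2\|f\|_\infty^2,$$
so that
$$\langle\varphi^\perp,Q_\psi\rangle\le\frac12\|w\|^2+(4+\kappa t)\|\varphi^\perp\|^2+2\theta t^2\|f\|_\infty^2 .$$

We bound the other terms of (4.7) by (4.5) and (4.6). The result is
$$\mathcal H'+\|w\|^2\le\frac4t\mathcal H+C\Big[\frac{\|f\|^2}{\gamma^2t}+(1+\kappa t)\|\varphi^\perp\|^2+\frac{\|Du\|^2}{\gamma^2}+\theta t^2\|f\|_\infty^2\Big].$$
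By (4.3), the integral of the bracket over $[0,t]$ is at most $Ct\mathcal E$. Multiply by $e^{-4s/t}$, integrate, and use the lower bound on $\mathcal H(t)$ from (4.6). This gives $\int_0^t\|w\|^2ds\le Ct\mathcal E$.

Since $\varphi-u=w+\varphi^\perp$, another use of (4.3) shows that $\int_0^t\|\varphi-u\|^2ds\le Ct\mathcal E$. Hence there is $t_0\in[t/2,t]$ such that
$$\|\varphi(t_0)-u(t_0)\|^2\le C\mathcal E .\tag{4.8}$$

**Step 2: the estimate at time $t$.** For $s\in[t/2,t]$, the spectral theorem gives
$$t\|Du\|^2+t^2\|Lu\|^2+t^3\|DLu\|^2\le C\|f\|^2 .\tag{4.9}$$
Let $z=\varphi-u-\gamma^{-1}Au$. By (1.4),
$$(\partial_s-\mathcal K)z=\mathcal R:=Q_u-\gamma^{-1}ALu .$$
Because $\Pi\mathcal R=0$,
$$\frac d{ds}\|z\|^2\le-2\gamma^2\|z^\perp\|^2+2\|z^\perp\|\,\|\mathcal R\|\le\frac{\|\mathcal R\|^2}{2\gamma^2}.$$
From (3.8), (4.2), (4.9) and $\gamma^2t\ge1$, we obtain on $[t/2,t]$
$$\|\mathcal R\|^2\le\frac Ct\Big(\frac1t+\kappa\Big)\|f\|^2+C\theta\|f\|_\infty^2 .$$
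Using $\gamma^{-2}\le t$ once more, we conclude that $\|z(t)\|^2\le\|z(t_0)\|^2+C\mathcal E$.

Finally, (4.9) gives $\gamma^{-2}\|Au(s)\|^2\le C\mathcal E$ at both $s=t_0$ and $s=t$. Together with (4.8), this proves (4.1) and the theorem. ∎

**Proof of Corollary 2.2.** Put $t_i=(\tau_i-\tau_{i-1})/a^2$. By the Markov property, the first expectation is
$$\big\langle f_0,\;T_{t_1}\big(f_1\,T_{t_2}(\cdots T_{t_k}f_k)\big)\big\rangle .$$
Replace the operators $T_{t_i}$ by $P_{t_i}$ one at a time, starting with the innermost. At each step, the operator being replaced acts on a function of $U$ bounded by $1$. All operators to its left are contractions of $L^2(\hat\mu)$. The total error is therefore at most the sum of $k$ errors of the form (2.1).

Under the assumptions, $\ell\le C\log(1/a)$ and $\beta N\ge a^{-2}$. Hence $\kappa_2\le Ca^2\log(1/a)$ and $\kappa_3\le C(a\log(1/a))^{1/2}$. Taking $m=2$ in (2.1) gives the result. ∎

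## 5. Conclusion

In dimensions two and three, SMD at fixed friction and randomized HMC at fixed mean trajectory length have the same continuum correlation functions as the Langevin dynamics. No renormalization of the friction is needed.

We have not proved that our conditions on $\gamma$ are necessary. Physical arguments [1, 5] indicate that short-wavelength modes act on a non-abelian field like a plasma. Its squared Debye mass is of order $\log(1/a)$ in dimension two and $1/a$ in dimension three. This suggests that the condition $\varepsilon^2\log(1/a)\to0$ is optimal for $d=2$, and that $\gamma\gg a^{1/2}$ should suffice for $d=3$. In view of Section 4, the latter would follow from (3.8) with $\kappa=C/\beta$ and $\theta$ as in Proposition 3.4.

The four-dimensional problem at fixed friction and fixed physical volume remains open. There $\log N$ is comparable to $\beta$, and our bounds no longer exclude large plaquettes. It would also be of interest to include the numerical integrator and the acceptance step.

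## Appendix A. Proof of Proposition 3.2

**Proof of (3.4).** Consider a pair of antipodal lattice hyperplanes, which cuts the torus into two mirror-image halves. The action is the sum of a function of one closed half and its reflection. Conditionally on the edges lying in the hyperplanes, the two halves are thus independent and have the same law after reflection. So $\mu$ is reflection positive.

We may therefore use the chessboard estimate [15, 3]. It states that if an event $\mathcal B$ depends only on the edges of one unit cube, then
$$\mu(\mathcal B)\le\mu\Big(\bigcap_y\mathcal B_y\Big)^{1/N^d},$$
where the $\mathcal B_y$ are the copies of $\mathcal B$ in the $N^d$ unit cubes, obtained by successive reflections.

Let $\mathcal B$ be the event that some plaquette of the cube satisfies $|U_p-I|\ge r$. Each plaquette lies in $2^{d-2}$ cubes, so $S\ge2^{1-d}r^2N^d$ on $\bigcap_y\mathcal B_y$. On the other hand, restricting the partition function to fields with $|U_e-I|\le\beta^{-1/2}$ for all $e$ gives $Z\ge(C\beta)^{-CN^d}$. These two bounds prove (3.4).

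**Proof of (3.5).** Let $d=2$ and, by translation invariance, $x=0$. Define the probability density
$$\omega(g)=\frac{e^{-\beta|g-I|^2/2}}{z(\beta)}$$
on $G$. Laplace's method gives $z(\beta)\asymp\beta^{-\dim G/2}$ for $\beta\ge1/2$. In particular, $\|\omega\|_\infty\le(C\beta)^C$.

The variable $\bar F_0$ depends only on the edges of the cylinder $\{0\le y_2\le N/2\}$. Let $\nu$ be the measure on these edges with density $\prod_p\omega(U_p)$, the product being over the plaquettes of the cylinder. It is a probability measure with a simple description, as in the axial gauge construction of [12]:

- the vertical edges and the bottom horizontal edges are independent Haar variables;
- independently of these, the $U_p$ are independent with density $\omega$;
- the remaining horizontal edges are determined from these data, row by row.

We first compare $\mu$ with $\nu$. Let $K$ be the density under $\nu$ of the edges on the two boundary circles. The other half of the torus is the mirror image of the cylinder, so the marginal of $\mu$ on the cylinder is $K\nu/\int K^2$. Jensen's inequality gives $\int K^2\ge1$.

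Moreover, $K\le\|\omega\|_\infty$. To see this, bound the factor of one plaquette by $\|\omega\|_\infty$. Join all plaquettes of the cylinder by a dual spanning tree rooted at that plaquette. Then integrate the edges crossed by the tree, moving outward from the root. Each integration removes one factor $\omega$. Consequently,
$$\mu\big(|\bar F_0|\ge r\big)\le(C\beta)^C\,\nu\big(|\bar F_0|\ge r\big).\tag{A.1}$$

Under $\omega$, the projection $F$ of $g$ onto $\mathfrak g$ is symmetric, because $g\mapsto g^{-1}$ preserves $\omega$ and changes the sign of $F$. Also,
$$\int e^{\beta|F|^2/4}\,\omega\,dg\le\frac{z(\beta/2)}{z(\beta)}\le C .$$
Thus $F$ is centered and sub-Gaussian:
$$\int e^{\langle\xi,F\rangle}\omega\,dg\le e^{C|\xi|^2/\beta},\qquad\xi\in\mathfrak g .\tag{A.2}$$

Now write
$$\bar F_0=\sum_y\Gamma_yF_y,\qquad\Gamma_y=\mathbf E\big[\mathbf 1_{\{x_M=y\}}\operatorname{Ad}(W_M)\big].$$
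The operator norm of $\Gamma_y$ is at most the probability that $x_M=y$, which is at most $R^{-2}$. These probabilities sum to one, so their squares sum to at most $R^{-2}$.

The operator $\Gamma_y$ involves only vertical edges and horizontal edges of height at most $y_2$. Under $\nu$, it is therefore determined by the Haar variables and by the plaquettes in the rows below $y$. Conditioning row by row and applying (A.2), we obtain
$$\int e^{\langle\xi,\bar F_0\rangle}\,d\nu\le\exp\Big(\frac{C|\xi|^2}{\beta R^2}\Big).$$
Since $R\ge N/16$, Chernoff's bound applied to each coordinate gives $\nu(|\bar F_0|\ge r)\le Ce^{-c\beta N^2r^2}$. Together with (A.1), this proves (3.5). ∎
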